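\documentclass[aps,prl,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\Mzp}{M_{Z'}}
\newcommand{\vp}{v_\Phi}
\newcommand{\Trh}{T_{\rm RH}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\PeV}{\,{\rm PeV}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cN}{{\cal N}}
\begin{document}

\title{Closing in on the $B-L$ scale with IceCube neutrinos and gravitational waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A feebly gauged $B-L$ symmetry can accommodate PeV-scale right-handed neutrino dark matter (DM), thermal leptogenesis and gravitational waves from cosmic strings. We show that a feeble gauge coupling does not switch off DM production. The neutrinos responsible for leptogenesis annihilate into DM through the longitudinal $Z'$, at a rate independent of that coupling. For hierarchical leptogenesis with reheating above the leptogenesis scale, the DM-to-baryon ratio then requires a breaking scale $\vp>2.1\times10^{12}\GeV\,(M_1/4\PeV)^{3/4}$, where $M_1$ is the DM mass. This holds for any gauge coupling, $Z'$ mass, scalar mass and late entropy injection. It raises the previous bound by three orders of magnitude and excludes the benchmark previously favoured for gravitational wave searches. We exhibit a viable point within a factor of about five of the bound. If Nambu-Goto strings form and the scalar is heavier than the $Z'$, their tension lies between $G\mu\simeq9\times10^{-14}$ and the pulsar timing limit for $M_1=4\PeV$. This whole range is within the projected reach of LISA. The same argument bounds the DM mass from above.
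\end{abstract}
\maketitle

\noindent{\bf Introduction.--}
The Standard Model (SM) accounts neither for neutrino masses~\cite{PDG}, nor for the baryon asymmetry of the Universe (BAU), $Y_B\simeq8.75\times10^{-11}$, nor for the dark matter (DM) density, $\Omega h^2\simeq0.12$~\cite{Planck}. Gauging $B-L$ brings in three right-handed neutrinos (RHNs), which is enough to address all three.

High-energy neutrinos give this possibility an observational handle. A long-lived RHN of a few PeV has been proposed as the source of the most energetic IceCube events~\cite{IceCube,Higaki,Esmaili}, an interpretation now constrained by gamma rays~\cite{Cohen}. A mass of 440 PeV has been proposed~\cite{BDS} for the event KM3-230213A~\cite{KM3}. Gravitational waves (GWs) give a second handle, since the breaking of $B-L$ at a scale $\vp$ can leave a network of cosmic strings (CS)~\cite{VS,Dror}.

Barman, Das, Das and Merchand~\cite{BDDM} combined these ingredients. In their scenario the lightest RHN $N_1$ freezes in with a mass of 4 PeV, while $N_2$ generates the BAU. They obtained $\vp\gtrsim10^9\GeV$ from leptogenesis, and a relic contour at a gauge coupling $g_X\simeq10^{-6}$, parts of which can be probed with GWs. Later work treated heavier DM~\cite{BDS} and an early matter era~\cite{BDPS}. These studies produce $N_1$ from SM fermions or from boson decays, and do not include the reaction $N_2N_2\to N_1N_1$.

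Here we show that this reaction controls the scenario. A light gauge boson couples to a non-conserved current like the Goldstone boson it has absorbed~\cite{Fayet}, so the rate stays finite as $g_X\to0$ at fixed $\vp$. The resulting DM yield grows linearly with the $N_2$ mass, and so does the largest attainable BAU. Their ratio therefore bounds $\vp$ in terms of the DM mass alone.

Two lines of earlier work are close to this idea. Studies of light RHN DM in this model~\cite{Kaneta,Eijima,Seto} include $Z'Z'$ annihilation and scalar decay, and find that a thermal scalar overproduces DM. In global $B-L$ models, the RHNs needed for leptogenesis are known to freeze in Majorons~\cite{Manna,Akita,deGiorgi}. There the Goldstone boson is the relic, whereas here it is the mediator. To our knowledge the bound derived below is new.\\

\noindent{\bf The framework--}
We use the model of Ref.~\cite{BDDM}. The RHNs carry $B-L$ charge $-1$, and a singlet $\Phi=(\vp+\phi)/\sqrt2$ carries charge $+2$. The $Z'$ mass is $\Mzp=2g_X\vp$, and the scalar mass is $m_\phi^2=2\lambda_\Phi\vp^2$. Scalar mixing is neglected. In unitary gauge the Majorana fields $N_i$, of masses $M_i$, interact through
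\begin{equation}
{\cal L}\supset-\sum_i\Big[\frac{g_X}{2}Z'_\mu\bar N_i\gamma^\mu\gamma_5N_i+\frac{M_i}{2\vp}\phi\,\bar N_iN_i\Big].
\label{eq:L}
\end{equation}
The Dirac Yukawa couplings of $N_1$ set its lifetime and play no other role. The seesaw thus involves only $N_{2,3}$, and one light neutrino is massless. For normal ordering we take the other two masses to be $m_l=0.0086$ eV and $m_h=0.0506$ eV. The bounds also cover inverted ordering.

Our assumptions are the following.
\begin{itemize}
\item[(i)] Radiation domination, with $g_\star=106.75$, starts at a temperature $\Trh$, with $B-L$ broken and masses at their vacuum values. Unless stated otherwise, $\Trh\ge M_2$.
\item[(ii)] The spectrum obeys $M_3\gg M_2\ge3M_1$. The $N_2$ distribution starts at or below equilibrium and evolves through decays and inverse decays. These generate the whole BAU.
\item[(iii)] $N_1$ freezes in, so its annihilation is negligible. After leptogenesis the entropy may increase by any factor $\Delta\ge1$.
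\end{itemize}
As in Ref.~\cite{BDDM}, we use Maxwell-Boltzmann statistics and omit thermal corrections and spectator processes. Such effects change the yields by factors of order one, which enter the bound on $\vp$ through a fourth root.

With $M_P=2.435\times10^{18}\GeV$, the entropy density ${\sf s}$ and the Hubble rate $H$ obey ${\sf s}H=c_HT^5/M_P$, where $c_H=2\pi^3g_\star^{3/2}/(135\sqrt{10})=160.2$. The observed DM density corresponds to $M_1Y_1=4.37\times10^{-10}\GeV$, where $Y_1=n_1/{\sf s}$.\\

\noindent{\bf DM production via the longitudinal $Z'$--}
The $s$-channel $Z'$ propagator splits into a spin-1 and a spin-0 part,
\begin{equation}
\frac{g_{\mu\nu}-q_\mu q_\nu/\Mzp^2}{s-\Mzp^2}
=\frac{g_{\mu\nu}-q_\mu q_\nu/s}{s-\Mzp^2}-\frac{q_\mu q_\nu}{s\Mzp^2}\,.
\label{eq:split}
\end{equation}
The second term drops out for SM fermions, whose current is conserved. For the RHNs it gives a factor $2M_i$ at each vertex. Since $4g_X^2/\Mzp^2=1/\vp^2$, the spin-summed result for $N_2N_2\to N_1N_1$ is
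\begin{equation}
\sum|{\cal M}_0|^2=\frac{4M_1^2M_2^2}{\vp^4}\,.
\label{eq:M0}
\end{equation}
This term interferes neither with spin-1 exchange nor with $\phi$ exchange (Appendix~\ref{app:amp}). No choice of $g_X$, $\Mzp$ or $m_\phi$ can therefore reduce the rate below the one it gives.

Because Eq.~\eqref{eq:M0} is constant, the collision integral factorizes. For any unpolarized $N_2$ distribution $f$,
\begin{equation}
\dot n_1+3Hn_1\ge\frac{\bar\beta M_1^2n_S^2}{64\pi\vp^4},\quad
n_S=2\!\int\!\frac{d^3p}{(2\pi)^3}\frac{M_2}{E}f,
\label{eq:rate}
\end{equation}
where $\bar\beta=(1-M_1^2/M_2^2)^{1/2}>0.94$. For $M_2\gg M_1$ the right side is the exact spin-0 rate. The $N_2$ decay rate per volume is $\Gamma_2n_S$, so the same density drives leptogenesis and DM production.

Let $z=M_2/T$, $z_R=M_2/\Trh$ and $n_S=M_2T^2U(z)/\pi^2$. Integrating Eq.~\eqref{eq:rate} gives
\begin{equation}
Y_1\ge\frac{\bar\beta\,C\,I}{\Delta}\,\frac{M_PM_1^2M_2}{\vp^4},\qquad I=\int_{z_R}^\infty U^2dz,
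\label{eq:Y1}
\end{equation}
with $C=(64\pi^5c_H)^{-1}=3.19\times10^{-7}$.

The integral $I$ cannot be made small. With only two RHNs in the seesaw, the decay parameter $K=\Gamma_2/H(M_2)$ exceeds 8 (Appendix~\ref{app:CP}), so the plasma creates $N_2$ efficiently. From the momentum-dependent Boltzmann equation we show in Appendix~\ref{app:N2} that
\begin{equation}
I>0.10\qquad(\Trh\ge M_2),
\label{eq:I}
\end{equation}
even if no $N_2$ is present initially. Avoiding overproduction then requires
\begin{equation}
\vp\ge5.8\times10^{12}\GeV
\Big(\frac{\bar\beta I}{0.1}\,\frac{M_2/\Delta}{10^{11}\GeV}\Big)^{\frac14}
\Big(\frac{M_1}{4\PeV}\Big)^{\frac34}.
\label{eq:relic}
\end{equation}
Equality gives the observed abundance when the spin-0 channel dominates and $M_2\gg M_1$.

Equation~\eqref{eq:relic} does not rely on leptogenesis. For $\Delta=1$ and $M_2\ge3M_1$ it gives $\vp>5.9\times10^{11}\GeV\,(M_1/4\PeV)$, whatever the origin of the BAU.\\

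\noindent{\bf Baryon asymmetry and the bound on $\vp$--}
The natural scale of the CP asymmetry is the Davidson-Ibarra value~\cite{DI}
\begin{equation}
\epsilon_0=\frac{3M_2m_h}{8\pi v^2},\qquad v=246\GeV .
\end{equation}
Appendices~\ref{app:CP} and~\ref{app:lepto} combine the flavoured asymmetries with the washout they imply. For every choice of Yukawa couplings,
\begin{equation}
Y_B\le\frac{28}{79}\,\frac{45}{\pi^4g_\star}\,\frac{0.30\,\epsilon_0}{\Delta}
\le4.6\times10^{-20}\,\frac{M_2/\Delta}{\rm GeV}.
\label{eq:YB}
\end{equation}
The observed BAU thus needs $M_2/\Delta\ge1.9\times10^9\GeV$.

Both $M_2$ and $\Delta$ cancel when Eq.~\eqref{eq:Y1} is divided by Eq.~\eqref{eq:YB}:
\begin{equation}
\frac{M_1Y_1}{Y_B}\ge5.0\GeV\;\bar\beta
\Big(\frac{2.15\times10^{12}\GeV}{\vp}\Big)^{4}\Big(\frac{M_1}{4\PeV}\Big)^{3}.
\label{eq:ratio}
\end{equation}
The observed ratio is $5.0\GeV$. This gives our main result,
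\begin{equation}
\boxed{\ \vp>2.1\times10^{12}\GeV\,\Big(\frac{M_1}{4\PeV}\Big)^{3/4}\ }
\label{eq:main}
\end{equation}
for all $g_X$, $\Mzp$, $m_\phi$, $M_2$ and $\Delta$ allowed by (i)--(iii). Other sources of $N_1$, or other DM components, only strengthen it. Numerical studies of the flavoured two-RHN model find $M_2\gtrsim10^{10}\GeV$~\cite{Abada}, which would raise the prefactor to $3.2\times10^{12}\GeV$.

Equation~\eqref{eq:main} is 2000 times stronger than the bound of Ref.~\cite{BDDM}, and it changes the relic contour found there. The scattering benchmark of that work has $\Mzp=10^5\GeV$ and $g_X=1.2\times10^{-6}$, so $\vp=4.2\times10^{10}\GeV$. Its DM-to-baryon ratio is too large by a factor of more than $6\times10^6$. The branch $g_X\simeq1.2\times10^{-6}$ violates Eq.~\eqref{eq:main} for all $\Mzp<5\PeV$.

Reheating below $M_2$ weakens the bound only moderately. Appendix~\ref{app:low} shows that, for $M_1=4\PeV$ and $M_2\le\vp$,
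\begin{equation}
\vp>1.5\times10^{11}\GeV\quad\text{for every }\Trh .
\label{eq:anyT}
\end{equation}
This still excludes the benchmark above.\\

\noindent{\bf GWs from cosmic strings--}
From here on we set $\Delta=1$, assume that a string network forms, and take $m_\phi\ge\Mzp$. We write the tension as $\mu=\pi b\,\vp^2$, so that $G\mu=b\,\vp^2/(8M_P^2)$. The Bogomolny inequality gives $b\ge1$~\cite{Bog}, and $b\simeq\ln(m_\phi/\Mzp)$ for $m_\phi\gg\Mzp$~\cite{VS}. A feeble $g_X$ thus makes the strings heavier than the estimate $\mu\sim0.1\,\vp^2$ used in Ref.~\cite{BDDM}. Equation~\eqref{eq:main} becomes
\begin{equation}
G\mu>9\times10^{-14}\;b\,\Big(\frac{M_1}{4\PeV}\Big)^{3/2}.
\label{eq:Gmu}
\end{equation}

For Nambu-Goto strings with the standard large-loop distribution, LISA is forecast to reach $G\mu\sim10^{-17}$ in the absence of foregrounds~\cite{Auclair}. Equation~\eqref{eq:Gmu} lies four orders of magnitude higher. Even Eq.~\eqref{eq:anyT} gives $G\mu>4\times10^{-16}$.

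For the same loop distribution, pulsar timing and ground-based data give $G\mu<1.3\times10^{-10}$ at 95\% credibility~\cite{Zhang}. Hence $\vp<7.9\times10^{13}\GeV/\sqrt b$. Together with Eq.~\eqref{eq:main}, this bounds the DM mass:
\begin{equation}
M_1\lesssim500\PeV\times b^{-2/3}.
\label{eq:Mmax}
\end{equation}
For $b\ge10$ the limit is about 110 PeV. With $g_X\lesssim10^{-6}$, this case covers all $\lambda_\Phi\gtrsim10^{-3}$. A 440 PeV RHN~\cite{BDS} is compatible with (i)--(iii) only if $b\lesssim1.2$, which needs $\lambda_\Phi$ of order $g_X^2$ or smaller.

These upper limits depend on the string model. They relax if loops decay mainly into particles~\cite{Kume}. For distributions rich in small loops, Ref.~\cite{Zhang} instead finds $G\mu<2.5\times10^{-15}$, which already conflicts with Eq.~\eqref{eq:Gmu}. Equations~\eqref{eq:main} and~\eqref{eq:Gmu} do not depend on this modelling.

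The upper limit on $\vp$ also closes the decay channels. We now fix $M_1=4\PeV$. For $2M_1<\Mzp\ll\Trh$, on-shell $Z'$ decay gives (Appendix~\ref{app:amp})
\begin{equation}
Y_1^{Z'}=3.85\times10^{-4}\,\frac{\beta^3}{13+\beta^3}\,\frac{M_P\Mzp}{\vp^2},
\label{eq:YZ}
\end{equation}
where $\beta^2=1-4M_1^2/\Mzp^2$. This exceeds the observed yield by at least $7\times10^8\beta^3$, so the channel must be shut except right at threshold. A $\phi$ in equilibrium, with $2M_1\ll m_\phi\ll\Trh$, gives
\begin{equation}
Y_1^{\phi}=5.9\times10^{-5}\,\frac{M_PM_1^2}{\vp^2m_\phi}.
\label{eq:Yphi}
\end{equation}
This requires $\vp^2m_\phi>2.1\times10^{43}\GeV^3$. With the upper limit on $\vp$, it would need $\lambda_\Phi>900$. A thermal scalar in this mass range is therefore excluded.

For a light gauge boson, $\Mzp\ll\Trh$, the remaining region is the band
\begin{equation}
4.2\times10^{12}<\frac{\Mzp/g_X}{\rm GeV}<\frac{1.6\times10^{14}}{\sqrt b},\quad \Mzp\lesssim8\PeV .
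\label{eq:band}
\end{equation}
At $\Mzp=1$ TeV, for example, $6\times10^{-12}\sqrt b<g_X<2.4\times10^{-10}$.\\

\noindent{\bf A viable point--}
The band is not empty. Take normal ordering, no initial $N_1$ or $N_2$, and
\begin{gather}
M_1=4\PeV,\quad M_2=\Trh=2.5\times10^{11}\GeV,\nonumber\\
M_3=3\times10^{12}\GeV,\quad\Mzp=1\PeV,\quad m_\phi=\vp .
\end{gather}
In the notation of Appendix~\ref{app:CP}, choose $\sin^2\theta=0.15\,i$. Then $\tilde m=0.0163$ eV and $|\epsilon|=0.45\,\epsilon_0$. In the one-flavour treatment, the strong-washout efficiency is $(2\pm1)\times10^{-2}(0.01\,{\rm eV}/\tilde m)^{1.1\pm0.1}$~\cite{BDP}. This gives $Y_B\simeq2\times10^{-10}$, and more than the observed value even at the lower end. Rotating the phase of $\sin^2\theta$ lowers $Y_B$ continuously to zero, so the observed BAU can be matched.

For any such phase, $0.10<I<0.45$ (Appendix~\ref{app:N2}). Equation~\eqref{eq:relic} then gives the observed DM density at a scale
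\begin{equation}
7.3\times10^{12}\GeV<\vp<1.1\times10^{13}\GeV .
\end{equation}
This corresponds to $g_X\simeq(5\text{--}7)\times10^{-8}$, $b\simeq16$ and $G\mu\simeq(2\text{--}4)\times10^{-11}$, below the pulsar timing limit. The other sources of $N_1$ are small, as estimated in Appendix~\ref{app:amp}. The $Z'$ decays at $T\gtrsim10^4\GeV$, before even a thermal population could dominate. Since the yield does not depend on $g_X$, this point belongs to a line of solutions with $\Mzp=2g_X\vp$.

The symmetry is not restored during radiation domination at this point. The strings must therefore form earlier, for instance through a coupling of $\Phi$ to curvature~\cite{Yokoyama}. We do not model that stage. The benchmark assumes that it leaves few $N_1$, while the lower bounds on $\vp$ need no such assumption.\\

\noindent{\bf Conclusions--}
In the minimal $B-L$ model, thermal leptogenesis produces RHN DM at a rate that no choice of gauge coupling can remove. The DM-to-baryon ratio then sets the lower bound~\eqref{eq:main} on the breaking scale, and an explicit point shows that it can be improved by at most a factor of about five. For 4 PeV DM and Nambu-Goto strings, $\vp$ is confined to a range of less than two decades. A null result at LISA would rule out the scenario with such strings in a standard thermal history. A detection would bound the DM mass from above through Eq.~\eqref{eq:Gmu}, which neutrino telescopes can test.

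\onecolumngrid
\appendix
\setcounter{secnumdepth}{1}

\section{Amplitudes and reaction densities}
\label{app:amp}

The couplings in Eq.~\eqref{eq:L} are diagonal, so $N_2N_2\to N_1N_1$ proceeds only in the $s$ channel. The $Z'$ vertex is $g_X\gamma^\mu\gamma_5$, and $q_\mu\bar u\gamma^\mu\gamma_5v=2M_i\bar u\gamma_5v$. Up to phases, the spin-0 and $\phi$ amplitudes are
\begin{equation}
{\cal M}_0=\frac{M_1M_2}{\vp^2}\,\frac{(\bar v_2\gamma_5u_2)(\bar u_1\gamma_5v_1)}{s},\qquad
{\cal M}_\phi=\frac{M_1M_2}{\vp^2}\,\frac{(\bar v_2u_2)(\bar u_1v_1)}{s-m_\phi^2}.
\end{equation}
Each pseudoscalar bilinear has squared spin sum $2s$, which gives Eq.~\eqref{eq:M0}. The scalar-pseudoscalar trace vanishes. The pseudoscalar-axial trace is proportional to $q^\mu$, which the spin-1 projector in Eq.~\eqref{eq:split} annihilates. Thus ${\cal M}_0$ interferes with nothing.

Let $d\Pi=d^3p/[(2\pi)^32E]$. Including a factor $1/2$ for each pair of identical particles, the number of events per volume and time is
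\begin{equation}
\gamma_0=\frac14\int d\Pi\,d\Pi'\,ff'\;\frac{4M_1^2M_2^2}{\vp^4}\,\frac{\beta_1}{8\pi},\qquad\beta_1=\sqrt{1-4M_1^2/s}.
\end{equation}
Here $\bar\beta\le\beta_1\le1$, because $s\ge4M_2^2$. Since $\int d\Pi f=n_S/(4M_2)$ and each event makes two $N_1$, Eq.~\eqref{eq:rate} follows. Dividing it by ${\sf s}Hz$ gives $dY_1/dz$, and hence Eq.~\eqref{eq:Y1}.

For SM initial states, the squared charges of the Weyl fermions sum to 13. The reaction density and width are
\begin{equation}
\gamma_{\rm SM}=\frac{13g_X^4T}{384\pi^5}\int_{4M_1^2}^\infty ds\,\frac{s^{5/2}\beta_1^3K_1(\sqrt s/T)}{(s-\Mzp^2)^2+\Mzp^2\Gamma_{Z'}^2},
\qquad\Gamma_{Z'}=\frac{(13+\beta^3)g_X^2\Mzp}{24\pi},
\end{equation}
with $\beta=0$ below threshold. We insert this in $Y_1=2\int\gamma\,dT/({\sf s}HT)$ and use $\int_0^\infty x^3K_1(x)dx=3\pi/2$:
\begin{equation}
Y_1^{\rm SM}=\frac{13g_X^4M_P}{128\pi^4c_H}\int_{4M_1^2}^\infty\frac{ds\,\sqrt s\,\beta_1^3}{(s-\Mzp^2)^2+\Mzp^2\Gamma_{Z'}^2}.
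\end{equation}
The narrow-width limit is Eq.~\eqref{eq:YZ}. For $\Mzp\ll M_1$ the integral equals $3\pi/(16M_1)$, and this channel supplies a fraction $(g_X/2.6\times10^{-6})^4$ of the DM.

For the scalar, $\Gamma(\phi\to N_1N_1)=M_1^2m_\phi/(16\pi\vp^2)$ and $\gamma_\phi=m_\phi^2T\,\Gamma K_1(m_\phi/T)/(2\pi^2)$. The same integration gives $Y_1^\phi=3M_P\Gamma/(2\pi c_Hm_\phi^2)$, which is Eq.~\eqref{eq:Yphi}.

At the benchmark point, the other channels have the following orders of magnitude relative to the observed yield.
\begin{itemize}
\item SM annihilation contributes less than $10^{-6}$, and spin-1 exchange between RHNs less still.
\item On-shell $\phi$ decay contributes about $10^{-5}$ even if $\phi$ is in equilibrium, because the integral over $x=m_\phi/T$ starts at $x>29$.
\item Off-shell $\phi$ exchange is suppressed by $s^2/m_\phi^4\lesssim10^{-3}$, and $N_3$ annihilation by $e^{-2M_3/\Trh}=e^{-24}$.
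\item Longitudinal $Z'$ bosons are made from $N_2$ with a yield of order $10^{-6}$. This is about $10^{-3}$ of equilibrium, so their annihilation into $N_1$ is negligible.
\end{itemize}

\section{Boltzmann equation for $N_2$}
\label{app:N2}

Let $y=p/T$, $\cE=\sqrt{y^2+z^2}$ and $f_{\rm eq}=e^{-\cE}$. Decays and inverse decays give~\cite{HPW}
\begin{equation}
\partial_zf=-D\,(f-f_{\rm eq}),\qquad D=\frac{Kz^2}{\cE},\qquad K>8 .
\label{eq:f}
\end{equation}
We define $U=\int y^2dy\,f/\cE$ and $\cN=\frac12\int y^2dy\,f$. Their equilibrium values are $zK_1(z)$ and $\cN_{\rm eq}=z^2K_2(z)/2$. The ratio $r=f/f_{\rm eq}$ obeys
\begin{equation}
\partial_zr=\frac{z}{\cE}\big[r-Kz(r-1)\big],\qquad0\le r(z_R)\le1 .
\label{eq:r}
\end{equation}

We use two elementary bounds on Bessel functions:
\begin{equation}
\Big(1+\frac{\pi z}{2}\Big)e^{-2z}\le z^2K_1^2\le2(1+z)e^{-2z},\qquad z^2K_2\le(z+2)\,zK_1 .
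\label{eq:bessel}
\end{equation}
For the first, write $ze^zK_1=\int_0^\infty\sqrt{t^2+2zt}\,e^{-t}dt$. The triangle inequality for the vector $(t,\sqrt{2zt})$ gives the lower bound, and Cauchy-Schwarz gives the upper one. The second follows from $K_2=K_0+2K_1/z$ and $K_0<K_1$.

{\it Lower bound on $I$.} Equation~\eqref{eq:r} implies $\partial_z(1-r)\le-D(1-r)$. Fix $z_0\ge z_R$ and set $a=8(z^3-z_0^3)/3$. Since $\cE$ increases with $z$, we have $\int_{z_0}^zD\ge a/\cE$. Using $e^{-x}\le1/(ex)$,
\begin{equation}
r\ge1-e^{-a/\cE}\ge1-\frac{\cE}{ea}.
\end{equation}
Integrating over momenta gives $U\ge zK_1-z^2K_2/(ea)$, and therefore
\begin{equation}
U\ge\rho(z)\,zK_1(z),\qquad\rho(z)=1-\frac{3(z+2)}{8e\,(z^3-z_0^3)}.
\label{eq:rho}
\end{equation}
The function $\rho$ increases with $z$. For any increasing sequence $z_j$ with $\rho(z_j)>0$, Eq.~\eqref{eq:bessel} then gives
\begin{equation}
I\ge\sum_j\big[\rho^2(z_j)-\rho^2(z_{j-1})\big]{\cal G}(z_j),\qquad
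{\cal G}(z)=\int_z^\infty\Big(1+\frac{\pi t}{2}\Big)e^{-2t}dt=\Big(\frac12+\frac\pi8+\frac{\pi z}{4}\Big)e^{-2z},
\label{eq:steps}
\end{equation}
where the subtraction is absent in the first term. For $z_R\le1$ we take $z_0=1$. Rounded down, the values are
\begin{center}
\begin{tabular}{c|ccccccc}
$z_j$ & 1.2 & 1.3 & 1.4 & 1.5 & 1.75 & 2 & 2.5\\ \hline
$\rho^2$ & 0.154 & 0.383 & 0.534 & 0.634 & 0.776 & 0.848 & 0.916\\
${\cal G}$ & 0.1664 & 0.1421 & 0.1211 & 0.1030 & 0.0684 & 0.0451 & 0.0192
\end{tabular}
\end{center}
The sum is $0.101$, which proves Eq.~\eqref{eq:I}.

{\it Upper bounds.} Equation~\eqref{eq:f} preserves $f\le e^{-y}$. Hence $r\le e^z<3/2$ for $z\le3/8$. For $z\ge3/8$ the right side of Eq.~\eqref{eq:r} is negative at $r=3/2$. Thus, at all times,
\begin{equation}
\cN\le\tfrac32\,\cN_{\rm eq}.
\label{eq:Nup}
\end{equation}
If $z_R=1$, the same barrier argument gives $r\le8/7$. In that case $I\le(8/7)^2\int_1^\infty2(1+z)e^{-2z}dz<0.45$.

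\section{CP asymmetry from $N_2$ decay}
\label{app:CP}

Let $\hat h$ be the unit vector along the Dirac Yukawa couplings of $N_2$. Let $P_\alpha=|\hat h_\alpha|^2$, and let $m$ be the light neutrino mass matrix. For $M_3\gg M_2$ the flavoured asymmetries are~\cite{Abada,DNN}
\begin{equation}
|\epsilon_\alpha|=\frac{\epsilon_0}{m_h}\,\big|{\rm Im}\big[\hat h_\alpha^*(m\hat h^*)_\alpha\big]\big|
\le\frac{\epsilon_0}{m_h}\sqrt{P_\alpha}\;\big|(m\hat h^*)_\alpha\big| .
\label{eq:eps}
\end{equation}
The Casas-Ibarra parametrization~\cite{CI} of two RHNs has one complex angle $\theta$. Set $p=|\cos^2\theta|$ and $q=|\sin^2\theta|$, so that $p+q\ge1$. Then
\begin{equation}
\tilde m=m_lp+m_hq,\qquad K=\frac{\tilde m}{m_\star},\qquad
\|m\hat h^*\|^2=\frac{m_l^3p+m_h^3q}{\tilde m},
\end{equation}
where $m_\star=4\pi v^2H/T^2=1.07\times10^{-3}$ eV. In particular $K\ge m_l/m_\star>8$. The total asymmetry is $|\epsilon|=\epsilon_0(m_h^2-m_l^2)|{\rm Im}\sin^2\theta|/(m_h\tilde m)$.

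Define $A_1=m_l^2+m_lm_h+m_h^2$ and $A_0=m_lm_h(m_l+m_h)$. Then $m_l^3p+m_h^3q=A_1\tilde m-A_0(p+q)\le A_1\tilde m-A_0$. Maximizing over $\tilde m$,
\begin{equation}
\frac{\|m\hat h^*\|^2}{m_h^2K}\le\frac{m_\star}{m_h^2}\,\frac{A_1\tilde m-A_0}{\tilde m^2}\le\frac{m_\star A_1^2}{4m_h^2A_0}<0.0383 .
\label{eq:mh}
\end{equation}
For inverted ordering $K>45$ and $\|m\hat h^*\|\le m_h$, so the final bound holds there too.

\section{Boltzmann equations for $N_2$ leptogenesis}
\label{app:lepto}

The flavour asymmetries, normalized like $\cN$, obey~\cite{BDP,Abada}
\begin{equation}
\frac{d\cN_\alpha}{dz}=\epsilon_\alpha\frac{d\cN}{dz}-\frac{KP_\alpha}{4}z^3K_1(z)\,\cN_\alpha .
\end{equation}
Here $\alpha$ runs over the one, two or three flavours that the plasma resolves. Let $w(z)=\frac14\int_z^\infty t^3K_1(t)dt$, with $w(0)=3\pi/8$ and $w_R=w(z_R)$. The final asymmetry is $|\cN_\alpha|=|\epsilon_\alpha|\,\kappa(KP_\alpha)$, where integration by parts gives
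\begin{equation}
\kappa(k)=-\int_{z_R}^\infty\frac{d\cN}{dz}\,e^{-kw}dz
=\cN(z_R)\,e^{-kw_R}+\int_0^{w_R}\cN\,k\,e^{-kw}dw .
\label{eq:kappa}
\end{equation}
Thus $0\le\kappa\le\sup\cN$.

Since $d\cN_{\rm eq}/dw=2/z$ increases with $w$, $\cN_{\rm eq}$ is a convex function of $w$. It runs from 0 at $w=0$ to 1 at $w=3\pi/8$, so $\cN_{\rm eq}\le8w/(3\pi)$. Equation~\eqref{eq:Nup} then gives $\cN\le4w/\pi$. Inserting this in Eq.~\eqref{eq:kappa},
\begin{equation}
\kappa(k)\le\frac4\pi\int_0^{w_R}e^{-kw}dw\le\frac4\pi\,\frac{1-e^{-3\pi k/8}}{k}\le\frac{0.883}{\sqrt k}.
\end{equation}
The last step uses $(1-e^{-x})/\sqrt x<0.6382$. Combining this with Eqs.~\eqref{eq:eps} and~\eqref{eq:mh} and the Cauchy-Schwarz inequality,
\begin{equation}
\sum_\alpha|\cN_\alpha|\le\frac{0.883\,\epsilon_0}{m_h\sqrt K}\sum_\alpha\big|(m\hat h^*)_\alpha\big|
\le0.883\sqrt{3\times0.0383}\;\epsilon_0<0.30\,\epsilon_0 .
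\end{equation}
The yield corresponding to $\cN=1$ is $45/(\pi^4g_\star)$, and sphalerons contribute a factor $28/79$. This proves Eq.~\eqref{eq:YB}.

Both bounds survive if further CP-conserving reactions, such as $B-L$ scatterings, relax $f$ towards $f_{\rm eq}$ at a rate $\tilde D\ge0$. The lower bound on $r$ can only improve. For the asymmetry, $\kappa$ is a positive linear functional of $\delta=f-f_{\rm eq}$, and $\partial_z\delta=-(D+\tilde D)\delta-\partial_zf_{\rm eq}$. Hence $-\delta_1\le\delta\le\delta_0$. Here $\delta_0$ is the solution for $\tilde D=0$ and thermal initial abundance, and $\delta_1=f_{\rm eq}(z_R)\exp(-\int_{z_R}^zD)$. The difference $\delta_0-\delta_1$ is the solution for $\tilde D=0$ and zero initial abundance, whose efficiency is non-negative by Eq.~\eqref{eq:kappa}. Therefore $|\kappa[\delta]|\le\kappa[\delta_0]$, which obeys the bound above.

\section{Reheating below $M_2$}
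\label{app:low}

For $z_R\le1$, Eq.~\eqref{eq:anyT} follows from Eq.~\eqref{eq:main}. Now let $z_R>1$. Equation~\eqref{eq:f} preserves $f\le f_{\rm eq}(z_R)$, so $\kappa\le\cN_R\equiv\cN_{\rm eq}(z_R)$. Equation~\eqref{eq:eps} and Cauchy-Schwarz give $\sum_\alpha|\epsilon_\alpha|\le\epsilon_0$. The factor $0.30$ in Eq.~\eqref{eq:YB} can thus be replaced by $\cN_R$, and the observed BAU requires
\begin{equation}
\cN_R\ge5.7\times10^8\GeV\,\Delta/M_2 .
\label{eq:NR}
\end{equation}

In Eq.~\eqref{eq:rho} take $z_0=z_R$. The value $\rho(z_R+0.3)$ increases with $z_R$, so its square exceeds $0.383$. Equation~\eqref{eq:bessel} gives $\cN_R^2\le\frac12(z_R+2)^2(1+z_R)e^{-2z_R}$. A single step of Eq.~\eqref{eq:steps} then yields
\begin{equation}
I\ge0.383\,{\cal G}(z_R+0.3)\ge0.165\,(1+z_R)e^{-2z_R}\ge\frac{0.33\,\cN_R^2}{(z_R+2)^2}.
\end{equation}
We insert this and Eq.~\eqref{eq:NR} in Eq.~\eqref{eq:relic}. For $M_1=4\PeV$, $M_2\le\vp$ and $\Delta\ge1$, the result is
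\begin{equation}
\vp^5\ge\frac{1.2\times10^{58}\GeV^5}{(z_R+2)^2}.
\end{equation}
Suppose that $\vp\le1.5\times10^{11}\GeV$. Equation~\eqref{eq:NR} then requires $\cN_R\ge3.8\times10^{-3}$. Since $\cN_{\rm eq}(9)<3.1\times10^{-3}$, this forces $z_R<9$. The last inequality then gives $\vp>1.5\times10^{11}\GeV$, a contradiction. This proves Eq.~\eqref{eq:anyT}.

\twocolumngrid
\end{document}
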